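\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ob}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{How to eat a constant share of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alice and Bob take turns eating the vertices of a weighted connected graph, and the eaten part has to stay connected. On a cycle this is Winkler's pizza game. We determine all hereditary classes of graphs in which Alice can eat a constant share of every connected member with an odd number of vertices. There is a single obstruction, which we call a trap.
\end{abstract}

\maketitle

\section{The Problem}

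\noindent Alice and Bob are served a connected graph $G$ whose vertices carry non-negative weights $w(v)$. Both want as much weight as possible, and they obey the following rules:
\begin{enumerate}
\item They take turns, eating one vertex per turn;
\item Alice goes first and may choose any vertex;
\item Every later vertex must be \emph{available}, that is, have an eaten neighbor.
\end{enumerate}
A cycle is a pizza, and Alice can always eat $\frac49$ of it \cite{CKMSV,KMU}. On which graphs can she be sure of a constant share?

Parity matters. Take any connected graph with $n$ vertices of weight $0$ and attach to each of them a pendant vertex of weight $1$. Bob can always eat the partner of Alice's last vertex, which leaves her at most $1$ \cite{MW}. So already caterpillars with an even number of vertices are hopeless, and the question is about \emph{odd} graphs, those with an odd number of vertices. We call a class of graphs \emph{edible} if there is $c>0$ such that Alice can eat weight $c\,w(G)$ in every odd connected graph $G$ of the class, whatever the weights. A class is \emph{hereditary} if it is closed under induced subgraphs.

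We write $N(S)$ and $N[S]$ for the open and closed neighborhoods of $S$ in $G$, and $[n]=\{1,\dots,n\}$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

\begin{defn}
An \emph{$n$-trap} in a graph consists of
\begin{enumerate}
\item pairwise non-adjacent vertices $a_1,\dots,a_n$;
\item sets $B_k\subseteq N(a_k)$ such that $B_k$ contains no neighbor of $a_l$ for $l\neq k$;
\item pairwise anticomplete connected sets $K_X$, one for each non-empty $X\subseteq[n]$, that avoid all $N[a_k]$ and such that $K_X$ has a neighbor in $B_k$ if and only if $k\in X$.
\end{enumerate}
\end{defn}

The \emph{basic} trap, in which all $B_k$ and $K_X$ are single vertices and there are no further edges, is the example by which Micek and Walczak \cite{MW} showed that odd graphs can be bad for Alice. Our definition says nothing about parities, but they can always be corrected. For this we use the Sauer--Shelah lemma \cite{Sau,She}: if a family has more than $\sum_{j<n}\binom Nj$ subsets of $[N]$, then it \emph{shatters} some $n$-set $S$, meaning that every subset of $S$ is the intersection of $S$ with a member of the family.

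\begin{prop}\label{prop:trap}
For every $n\geq2$ there is $N$ such that every graph with an $N$-trap has an odd connected induced subgraph with weights $0$ and $1$ of which Bob can eat all but $\frac1n$.
\end{prop}

\begin{proof}
The \emph{trace} of a set is the set of those $k$ for which it has a neighbor in $B_k$. Each $K_X$ is the union of at most two odd connected sets: if it is even, delete one or the other of two leaves of a spanning tree. Hence these odd sets have at least $\sqrt{2^N-1}$ different traces, and we can select half as many that have different traces and come from different sets $K_X$. For large $N$ their traces shatter $n$ indices. This gives an $n$-trap in which every $K_X$ is odd.

Let $G'$ be induced by this trap, leaving out $K_{\{k\}}$ whenever $|B_k|$ is even. Give weight $1$ to the $a_k$ and weight $0$ to the rest. For non-empty $J\subseteq[n]$ let $Z_J$ be the part of $G'$ formed by $a_k$ and $B_k$ for $k\in J$ and by $K_X$ for $X\subseteq J$. Then $|Z_J|\equiv 2^{|J|}-1$ is odd. In particular $G'$ is odd.

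Bob eats an available $a_k$ whenever there is one. Otherwise let $J$ be the set of indices of the uneaten $a_k$. If $\emptyset\neq J\neq[n]$, then $G'-Z_J$ is even and connected and contains all eaten vertices. So Bob can move there, which makes no $a_k$ available. Each move of Alice makes at most one $a_k$ available. Thus Bob gets all of them, except possibly the first.
\end{proof}

Our main result is that nothing else can go wrong.

\begin{thm}\label{thm:main}
A hereditary class of graphs is edible if and only if there is an $n$ such that none of its members contains an $n$-trap.
\end{thm}

Winkler's conjecture that Alice gets $\frac49$ of a pizza was proved by Knauer, Micek and Ueckerdt \cite{KMU} and by Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr \cite{CKMSV}. The game on general graphs was introduced in \cite{CKMSV2,MW}. Micek and Walczak \cite{MW} proved that trees are edible. G\k{a}gol, Micek and Walczak \cite{GMW} extended this to graphs with no subdivision of $K_t$, and showed that bounded expansion is not enough. To our knowledge these were the largest classes shown to be edible. Theorem~\ref{thm:main} contains their theorem and also decides the dense classes. For instance, interval graphs, unit disk graphs and graphs of bounded clique-width are edible, while split graphs and line graphs are not (Corollary~\ref{cor:classes}).

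In Section~\ref{sec:pay} we pass to a game in which Alice wins as long as a certain set of vertices is odd. In Section~\ref{sec:plan} we organize a constant part of the weight of an arbitrary graph into pieces of many different scales. Section~\ref{sec:repair} shows that without large traps the parity can be repaired at each scale, for a price proportional to that scale. In Section~\ref{sec:strategy} Alice keeps all scales in order at once.

\section{Pay Or Pass}\label{sec:pay}

\noindent From now on $G$ is odd and connected. A guarantee for smaller weights is also a guarantee for the original ones, so we may lower weights freely. Order the vertices by weight, breaking ties arbitrarily. A \emph{peak} is a vertex that is heavier than all its neighbors in this order. The peaks form an independent set.

\begin{lem}\label{lem:peaks}
Alice can eat a third of the total weight of the vertices that are not peaks.
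\end{lem}

\begin{proof}
Alice always eats the heaviest vertex she can. Suppose Bob eats $u$, and $v$ is a heavier neighbor of $u$. If $v$ is uneaten, then Alice's next vertex weighs at least $w(u)$. Otherwise her previous vertex does, because either it was $v$, or $u$ was available to her. Each vertex of Alice is used at most twice in this way.
\end{proof}

Let $P$ be an independent set of vertices, called \emph{prizes}, and let $\rho$ be any vertex. For $U\subseteq P\setminus N[\rho]$ let $R(U)$ be the vertex set of the component of $G-N[U]$ that contains $\rho$. We call $U$ \emph{safe} if $|R(U)|$ is odd. Since $G$ is odd, the empty set is safe.

The \emph{paying game} starts with $U=P\setminus N[\rho]$ and ends when $U$ is empty. To \emph{open} a vertex of $N[R(U)]$ is to remove its neighbors from $U$. In every step Alice has two options:
\begin{enumerate}
\item She opens a vertex and \emph{pays} the largest weight that she removes.
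\item If $U$ is safe, she may \emph{pass}. Then Bob has to open a vertex of $N(R(U))$.
\end{enumerate}
Note that all opened vertices and all removed prizes lie in $R(U)$. For weighted vertices at distance at least $3$, the idea that only the parity of the harmless moves matters is already in \cite{GMW}.

\begin{lem}\label{lem:pay}
Let $w_{\max}$ be the largest weight of a prize. If Alice can finish the paying game for a total of at most $L$, then she can eat $\frac12(w(P)-L-w_{\max})$.
\end{lem}

\begin{proof}
Let $L(U)$ be her optimal total from $U$. We claim that $L(U')\leq L(U)$ whenever $U'$ arises from $U$ by opening a vertex $v$. This is clear if passing is optimal. Otherwise it is optimal to open some $v'\notin R(U)$ for a price $x$, which leads to a smaller set $U''$. From $U'$ she can open $v'$ for at most $x$ and reach $U'\cap U''$. This set arises from $U''$ by opening $v$. By induction $L(U')\leq x+L(U'')=L(U)$.

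In the real game Alice starts with $\rho$. If $T$ is the eaten set, put $U=P\setminus N[T]$. Then $T\subseteq R(U)$, and every move opens a vertex. Alice eats the heaviest available prize if there is one, and otherwise any available vertex of $R(U)$. If this is impossible too, then $R(U)=T$ is even, and she opens the vertex that is optimal in the paying game. By the claim her payments add up to at most $L$.

Consider a prize eaten by Bob, other than in his first move. Either it was available in Alice's preceding move, and she ate a prize at least as heavy, or that move removed it from $U$, and she paid at least its weight. So Bob's prizes outweigh hers by at most $L+w_{\max}$.
\end{proof}

\section{Partitioning the graph}\label{sec:plan}

\noindent Let $p\geq3$ be an integer and let $A$ be an independent set whose weights lie in $\{1,2^p,2^{2p},\dots\}$. At scale $2^r$ we regard much heavier vertices as obstacles and work in
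\[
H_r=G-N\bigl[\{a\in A: w(a)\geq 2^{r+p}\}\bigr].
\]
We have $H_{r-1}\subseteq H_r$, with equality unless $r\equiv1\pmod p$.

Parity is expensive to change when many light prizes lie one behind the other. We want to treat such a row like one heavy prize.

\begin{defn}
A \emph{wall} in an induced subgraph $H$ of $G$ is a sequence $D_0,C_1,D_1,\dots,\allowbreak C_k,D_k$ of disjoint connected sets in $H$, the \emph{slabs} $C_i$ and the \emph{gaps} $D_i$, with the following properties.
\begin{enumerate}
\item Consecutive sets are adjacent. Each set other than the \emph{outer} gaps $D_0,D_k$ has all its neighbors in $H$ in the two sets next to it.
\item Each slab has a \emph{member} $u\in A$. No neighbor of $u$ lies in a gap, every vertex of the slab with a neighbor in a gap is adjacent to $u$, and no vertex of the slab has a neighbor in $A$ that is heavier than $u$.
\end{enumerate}
The \emph{body} is the union of the slabs and the inner gaps. The weight of the wall is that of its members. The wall is \emph{even} if the sizes of all slabs and inner gaps have the same parity.
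\end{defn}

We write $C(u)$ for the slab containing the member $u$, and $C^+(u)$ for this slab together with its two gaps. \emph{Deleting} $u$ turns $C^+(u)$ into one gap. This gives a wall again, and even walls stay even. An even wall behaves like a pizza, and the next proof follows the two-coloring arguments in \cite[Section~1]{KMU}.

\begin{lem}\label{lem:wall}
Every wall can be made even by deleting at most $\frac34$ of its weight. If $Q$ is an even wall in $G$ itself, then Alice can eat $\frac17w(Q)$.
\end{lem}

\begin{proof}
Color each member by the parity of its slab and the parity of the part of the body in front of that slab. Keeping the heaviest color gives an even wall.

Now let $Q$ be even and let its members be the prizes. Suppose the slabs are even. Then the body is even, so its complement has an odd component, in which we choose $\rho$. Every move of Bob but the last adds a slab and an inner gap to $R(U)$. Thus Alice can always pass. Suppose the slabs are odd and there are at least two. Choose $\rho$ in an inner gap with weight at least $\frac12(w(Q)-w_{\max})$ on either side. Now Alice can pass until one side is used up. In both cases Lemma~\ref{lem:pay} gives her $\frac14(w(Q)-3w_{\max})$. She can also eat $w_{\max}$, and one of these values is at least $\frac17w(Q)$.
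\end{proof}

Put $\delta=2^{-14}$.

\begin{defn}
A \emph{plan} is a set $P\subseteq A$ of prizes partitioned into \emph{pieces}. Each piece has an integer \emph{rank} $r$. It is either a single vertex of weight $2^r$, or the set of members of an even wall in $H_{r-1}$ of weight between $\delta2^r$ and $2^r$. Each prize $u$ has the rank $r(u)$ of its piece, an integer \emph{height} $h(u)$ with $w(u)\leq2^{h(u)}\leq2^{r(u)}$, and a vertex called its \emph{anchor}. Each prize is declared \emph{free} or \emph{charged}. We require the following.
\begin{enumerate}
\item[(P1)] If $u$ is a member of a wall, then $C^+(u)$ avoids $N[a]$ for every prize $a\neq u$ with $r(a)\geq h(u)$.
\item[(P2)] In a wall of rank $r\geq i$, every maximal interval of members of height less than $i$ weighs at least $\delta2^i$.
\item[(P3)] Every prize of rank $r$ is joined to its anchor by a walk that avoids $N[a]$ for all prizes $a$ of larger rank and costs at most $7\cdot2^r$. Here a vertex costs the largest weight of a neighboring prize of rank $r$.
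\item[(P4)] Free prizes of rank $r$ in the same component of $H_r$ have the same anchor.
\end{enumerate}
Let $\mathcal A$ be the set of pairs (anchor, rank) of the charged prizes. The \emph{overhead} of the plan is
\[
E=\sum_{u\in P}\bigl(2^{h(u)}-w(u)\bigr)+\sum_{(o,r)\in\mathcal A}2^r+2^{-p}w(A).
\]
\end{defn}

The following theorem makes no assumption about traps.

\begin{thm}\label{thm:plan}
For every $\varepsilon>0$ there are $p$ and $c>0$ such that every $G$ and $A$ as above have a plan with $w(P)\geq c\,w(A)$ and $E\leq\varepsilon w(P)$.
\end{thm}

We will twice use \emph{greedy cutting}: a sequence of numbers in $[0,t]$ with sum at least $s$ can be cut into intervals with sums between $s$ and $t+2s$.

\begin{proof}
We choose large integers $M$ and $m$ in terms of $\varepsilon$, and then a much larger $p$.

\medskip\noindent\emph{Step 1. Separating equal weights.}
Two vertices of $A$ of the same weight $2^r$ are in \emph{conflict} if they have a common neighbor in $H_r$. As long as some vertex is in conflict with at least $M$ remaining vertices, set it aside together with them, and let it be the anchor of this group. Suppose half of $w(A)$ is set aside. Then these vertices, taken as single charged pieces, form a plan with $E\leq w(P)/M+2^{-p}w(A)$, and we are done. Otherwise the remaining conflicts can be colored with $M$ colors. We obtain a set $A'\subseteq A$ without conflicts such that $w(A')\geq w(A)/2M$.

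\medskip\noindent\emph{Step 2. Growing walls.}
We proceed in stages $r=0,1,2,\dots$ and maintain a family of \emph{live} walls, which is empty at first. At the beginning of stage $r$ the following holds.
\begin{enumerate}
\item[(I)] The live walls are walls in $H_{r-1}$ of weight between $2^{r-5}$ and $2^r$. Their bodies are disjoint from each other and from all their outer gaps. Their slabs and gaps avoid $N[a]$ for all $a\in A'$ with $w(a)\geq2^r$.
\end{enumerate}
In each stage some walls and vertices \emph{retire}. Some of them become \emph{candidates} of rank $r$, and the others are discarded.

If $r\equiv1\pmod p$, then every live wall whose body has a neighbor in $H_r-H_{r-1}$ retires as a candidate. The others are walls in $H_r$. We call this a \emph{clearing} stage.

In all other stages $H_r=H_{r-1}$. The \emph{items} are the live walls and the vertices of $A'$ of weight $2^r$. The \emph{territory} $T(x)$ is the body if $x$ is a wall, and $N[x]\cap V(H_r)$ if $x$ is a vertex. The territories are connected and disjoint. The components of the rest of $H_r$ are the \emph{cells}. Let $\Gamma$ be the graph in which two items are adjacent if their territories are adjacent to each other or to a common cell.

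A connected graph with $s$ vertices of degree other than $2$ has a spanning tree with at least $s/4$ leaves \cite[Theorem~1]{BK}; an isolated vertex counts as a leaf. Choose such a tree in every component of $\Gamma$. The leaves, say $\ell$ in total, retire as candidates. Delete from $\Gamma$ the leaves and the at most $4\ell$ items of degree other than $2$. The remaining components are the \emph{runs}. All edges at a run are tree edges. Hence the runs are induced paths, and there are at most $5\ell$ of them. An item is \emph{inner} if it lies in a run and is not an end of it. All items that are not inner retire.

The two neighbors of an inner item are non-adjacent. For an inner wall it follows that its two outer gaps lie in different cells, and that each of these cells is adjacent to exactly one further territory. There are two cases.

Suppose $p$ divides $r$. Choose at least half of the inner items that are vertices, no two adjacent in $\Gamma$, and retire the other vertices. Each chosen $u$ becomes a live wall with one slab, which consists of $T(u)$ and the cells adjacent to no other territory. Each of the two neighbors $x$ of $u$ provides an outer gap. If $x$ is an inner wall, we take the cell between $x$ and $u$. Otherwise $x$ retires, and we take $T(x)$ together with the cells adjacent to both $T(x)$ and $T(u)$.

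Suppose $p$ does not divide $r$, so that all items are walls. Cut the sequence of inner walls of each run at every cell that meets $N[a]$ for some $a\in A'$ with $w(a)>2^r$. Each such $a$ causes at most one cut, as $N[a]\cap V(H_r)$ is empty or lies in one cell. Parts of weight less than $2^{r-2}$ retire. Cut the other parts greedily into intervals of weight between $2^{r-2}$ and $2^{r+1}$. Join the walls of each interval into one wall, with the cells between them as new inner gaps.

This maintains (I). For the lower bound on the weights note that at most two stages in a row are not of the last kind. As this bound grows, everything retires eventually. Bodies grow only by absorbing whole cells, and the territory of a vertex avoids all earlier territories. Therefore:
\begin{enumerate}
\item[(L)] If $x$ retires before the wall $Q$ and $T(x)$ meets $T(Q)$, then $T(x)$ lies within one slab or inner gap of $Q$.
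\end{enumerate}

Let us weigh the candidates. The inner vertices that were not chosen weigh at most $\frac12w(A')$ in total. To the cuts caused by $a$ we attribute at most one light part in each stage with $2^r<w(a)$, hence less than $\frac14w(a)$. Apart from these, a non-clearing stage retires at most $15\ell$ items that are not inner and at most $5\ell$ light parts. Together they weigh at most $20\ell\,2^r$, which is at most $640$ times the weight of the leaves. So the candidates weigh at least $w(A')/2560$.

\medskip\noindent\emph{Step 3. Choosing the prizes.}
Let $\mathcal Y$ be the set of candidates whose ranks lie in the heaviest residue class modulo $m$, and let $Y$ be their weight. Then
\[
Y\geq \frac{w(A)}{5120\,Mm}\qquad\text{and}\qquad\sum_{y\in\mathcal Y}2^{r(y)}\leq32Y .
\]
The \emph{parent} of $y\in\mathcal Y$ is the first later candidate in $\mathcal Y$ whose territory contains $T(y)$, if there is one. Toss a coin for every $y\in\mathcal Y$ and for every power of $2^p$. Keep a vertex $u$ that is, or is a member of, a candidate $y\in\mathcal Y$ of rank $r$ if
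\begin{itemize}
\item $y$ and $w(u)$ show heads, and
\item the parent of $y$ and the power of $2^p$ strictly between $2^r$ and $2^{r+p}$ show tails, as far as they exist.
\end{itemize}
Fix an outcome that keeps weight at least $Y/16$. Delete all other members and make the walls even by Lemma~\ref{lem:wall}. What is left are the pieces, of total weight at least $Y/64$. We go on writing $T(y)$ for the original territory of a piece. By the choice of coins:
\begin{enumerate}
\item[(G)] If some piece has rank $r$, then no prize has weight strictly between $2^r$ and $2^{r+p}$.
\end{enumerate}

\medskip\noindent\emph{Step 4. Heights.}
Let $Q$ be a piece of rank $r$ that is a wall. For a slab or inner gap $Z$ of $Q$ let $t(Z)$ be the maximum of $2^{r(y)}$ over the earlier pieces $y$ with $T(y)\subseteq Z$, or $0$ if there are none. For an outer gap put $t(Z)=2^{r-m}$.

Let $y$ attain the maximum for $Z$, and let $x$ be its parent. As $x$ shows tails and $Q$ shows heads, $x$ retires before $Q$. So $T(x)\subseteq Z$ by (L), and $t(Z)\leq2^{r(x)-m}$. The same $x$ cannot also arise from a set of an earlier wall $Q'$, since then $T(Q')\subseteq Z$ by (L), contrary to the choice of $y$. So each $x$ arises at most once, and the sum of all $t(Z)$, outer gaps included, is at most $3\cdot2^{-m}\cdot32Y$.

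For a member $u$ of $Q$ let $t(u)$ be the largest $t(Z)$ among $C(u)$, its two gaps, and the slabs next to these. For a single vertex put $t(u)=0$. Then
\begin{equation}\label{eq:t}
\sum_u t(u)\leq288\cdot2^{-m}Y .
\end{equation}
Define the heights by $2^{h(u)}=\max\{w(u),2t(u)\}$.

To check (P1), let $a\neq u$ be a prize such that $N[a]$ meets $C^+(u)$. Then $a$ belongs to another piece $y$. By (I) it retired before $Q$, so $r(y)\leq r-m$. If a gap at $u$ is outer, then $t(u)\geq2^{r(y)}$. Otherwise $a$ lies in one of the five sets that define $t(u)$, and by (L) we again have $t(u)\geq2^{r(y)}$. Thus $r(a)<h(u)$.

\medskip\noindent\emph{Step 5. Anchors.}
Let $u$ belong to a piece $y$ of rank $r$. A shortest path in $T(y)$ contains at most three vertices of $N[a]$ for each $a\in y$. So it costs at most $3\cdot2^r$.

Suppose $r$ is a clearing stage. Then $T(y)$ has a neighbor $z$ in $H_r$ that is adjacent to some $b\in A$ of weight $2^{r-1+p}$. We walk from $u$ through $T(y)$ and $z$ to the anchor $b$, and $u$ is charged. By (G), a prize of larger rank either weighs at least $2^{r+p}$ or lies in a wall that survives the stage. In both cases its closed neighborhood misses the walk. So (P3) holds. These anchors contribute at most $2^{1-p}w(A)$ to $E$.

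In any other stage, fix a vertex in each territory and a root in each of the spanning trees. Call an item \emph{blocked} if one of its prizes has rank larger than $r$. Follow the tree from $y$ towards the root, stopping in front of the first blocked item. The anchor of $u$ is the fixed vertex of the last item visited. If this item is the root, then $u$ is free, and otherwise $u$ is charged. This gives (P4). Walk to the anchor through the visited territories and the cells between them. By (G), every vertex of $H_r$ in the closed neighborhood of a prize of rank at least $r$ lies in the territory of a leaf or of a blocked item. Only the first and the last visited item can be leaves, so (P3) holds.

Suppose we stopped in front of $x$. Continue the walk into $T(x)$ until it first meets $N[a]$ for a prize $a$ of $x$, and let $Q$ be the piece of $a$. Before its last vertex the walk avoids the neighborhoods of all members of $Q$, so it cannot pass between a slab and a gap. Hence it meets an outer gap at $a$, or it starts in $C(a)$ or in an inner gap at $a$. In either case $t(a)\geq2^r$, using (L). A blocked item is inner and has two neighbors in $\Gamma$. So the number of charged anchors of rank $r$ is at most twice the number of prizes $a$ with $t(a)\geq2^r$. Summed over $r$, these anchors contribute at most $4\sum_a t(a)$ to $E$.

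\medskip\noindent\emph{Step 6. Pruning.}
In each wall of rank $r$, for $i=1,\dots,r$ in this order, delete every maximal interval of members of height less than $i$ that weighs less than $\delta2^i$. A deletion removes the intervals of earlier rounds entirely or not at all, so (P2) holds in the end. The members next to a deleted interval have larger height than those in it, so (P1) persists. A surviving wall weighs at least $\delta2^r$, either by (P2) or because it has a member of height $r$, which weighs $2^r$.

In round $i$ the number of intervals exceeds the number of members of height at least $i$ by at most one. Hence, for large $m$, the deleted weight is at most
\[
2\delta\Bigl(\sum_{y\in\mathcal Y}2^{r(y)}+\sum_u2^{h(u)}\Bigr)\leq68\,\delta Y\leq\frac{Y}{128}.
\]
We have a plan with $w(P)\geq Y/128$. By \eqref{eq:t} its overhead is at most $6\cdot288\cdot2^{-m}Y+3\cdot2^{-p}w(A)$. This is at most $\varepsilon w(P)$ by the choice of $m$ and $p$.
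\end{proof}

\section{Repairing the parity}\label{sec:repair}

\noindent Fix a plan and any vertex $\rho$, and consider the paying game. The prizes in $N[\rho]$ count as removed by Alice.

A wall acts like one prize only while it cannot be entered cheaply from the side. So we subdivide it at every scale. In a wall of rank $r$, for $i=1,\dots,r$, we partition the members of height less than $i$ into intervals of weight between $\delta2^i$ and $2^i$, called \emph{$i$-windows}. Each $i$-window is a union of $(i-1)$-windows and members of height $i-1$. This is possible by (P2) and greedy cutting.

The \emph{span} of a window is the union of the slabs of its members and the gaps between them. The two gaps next to the span are its \emph{side gaps}. All other neighbors of the span in $G$ are \emph{gates}. A gate of an $i$-window lies outside $H_{r-1}$, so it has a neighbor in $A$ of weight at least $2^{i-1+p}$.

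\begin{defn}
An $i$-window is \emph{sealed} if Alice has removed none of its members, its span does not contain $\rho$, and each of its gates has a neighbor in $U$ of height at least $i$. The set $W_i$ consists of the prizes in $U$ that have height at least $i$ or belong to a sealed $i$-window.
\end{defn}

Windows inside a sealed window are sealed, and an unsealed window stays unsealed. Thus $U=W_0\supseteq W_1\supseteq\cdots$, and each $W_i$ can only shrink during the game. All prizes in $W_i$ have rank at least $i$. Alice's aim is to keep every $W_i$ safe. If she opens vertices outside $N[W_{i+1}]$, then no $W_j$ with $j>i$ changes.

\begin{ob}\label{ob:windows}\leavevmode
\begin{enumerate}
\item[(a)] The span and the side gaps of an $i$-window avoid $N[a]$ for every prize $a$ outside the window that has rank at least $i-1$.
\item[(b)] The spans of different $i$-windows are anticomplete.
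\item[(c)] Suppose $v$ has no neighbor in $U$ of height at least $i$, but has a neighbor $u\in W_i$. Then $v\in C(u)$, no other neighbor of $v$ is a prize of rank at least $i$, and $v$ is not a gate of any $i$-window.
\end{enumerate}
\end{ob}

\begin{proof}
Part (a) follows from (P1). Note that the slab of a member of an $i$-window contains no gate of any $i$-window, as its vertices have no neighbors in $A$ of weight $2^i$ or more. In (c) the $i$-window of $u$ is sealed, so $v$ is not one of its gates. Hence $v\in C(u)$, and the rest follows from (P1) and the note.

For (b) let $S$ and $S'$ be spans that are not anticomplete, where the wall of $S'$ has at least the rank of the wall of $S$. By (a) we have $S\not\subseteq S'$, so some $x\in S'$ has a neighbor in $S\setminus S'$. This neighbor lies in a side gap of $S'$. Hence $x$ lies in a slab and is adjacent to its member. By the note $x$ is not a gate of $S$, so it lies in $S$ or in a side gap of $S$. This contradicts (a).
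\end{proof}

We first determine how much damage a move of Bob can do. The \emph{level} of his move is the largest $i$ such that he removes a prize of height $i$, or removes a prize of $W_i\setminus W_{i+1}$ that is the last one of its $i$-window.

\begin{lem}\label{lem:bob}
A move of Bob of level $i$ does not change the parity of $|R(W_j)|$ for any $j>i$.
\end{lem}

\begin{proof}
The move unseals no $j$-window. By Observation~\ref{ob:windows}(c) we may assume that Bob opens a vertex $v\in C(u)$ and that $W_j$ loses only $u$. Let $q$ be the sealed window of $u$ at the largest scale. By the definition of the level, $q$ has another member in $U$.

Let $S$ be the part of the span from the slab of the first to the slab of the last member of $q$ in $U$. All gates of $q$ lie in $N[W_j]$, and $\rho\notin S$. So $R(W_j)$ avoids $S$, and in particular no member in $S$ has been removed. As $v$ has a neighbor in $R(U)$, the slab $C(u)$ is at an end of $S$, and its gap outside $S$ meets $R(W_j)$. By (P1) this gap lies entirely in $R(W_j)$. Again by (P1), the move adds exactly $C(u)$ and its other gap to $R(W_j)$. This is an even number of vertices.
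\end{proof}

Next we show that Alice can travel through $R(W_{i+1})$ for about $2^i$. The \emph{$j$-cost} of a vertex is the largest weight of a neighbor in $W_j\setminus W_{j+1}$. It is at most $2^j$, and it is $0$ if there is no such neighbor. A \emph{$j$-tether} is a walk that avoids $N[W_{j+1}]$ and has total $j$-cost at most $7\cdot2^j$. A $j$-tether remains one for the rest of the game.

\begin{lem}\label{lem:tether}
Every $u\in W_j\setminus W_{j+1}$ has a $j$-tether that ends in its anchor if $r(u)=j$, and otherwise in $\rho$ or in some $b\in A$ with $w(b)\geq2^{j+p}$.
\end{lem}

\begin{proof}
If $r(u)=j$, use (P3). Otherwise $u$ lies in an unsealed $(j+1)$-window. By Observation~\ref{ob:windows}(a) its span avoids $N[W_{j+1}]$, and shortest paths in the span have $j$-cost at most $3\cdot2^{j+1}$. If the span meets $R(U)$, we continue to $\rho$ at no cost. If not, some gate $z$ has no neighbor in $U$ of height at least $j+1$. By Observation~\ref{ob:windows}(c) it lies outside $N[W_{j+1}]$. It has a neighbor $b\in A$ with $w(b)\geq2^{j+p}$, which cannot be in $U$. We walk through $z$ to $b$.
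\end{proof}

The first visit to the end of a tether is paid from the overhead. For every $(o,j)\in\mathcal A$, and for every pair $(o,j)$ with $o\in A$, $j\geq0$ and $w(o)\geq2^{j+p}$, we issue a \emph{coupon} of value $2^j$. It is cashed as soon as a $j$-tether joins $o$ to $\rho$. For every $b\in A$ we issue one more coupon of value $2^{-p}w(b)$, which is cashed when $b$ enters $R(U)$. All coupons together are worth at most $3E$.

Fix $i$. For every $v\in R(W_{i+1})$ choose a path from $R(U)$ to $v$ inside $R(W_{i+1})$ that lexicographically minimizes
\[
(i\text{-cost},\ (i-1)\text{-cost},\ \dots,\ 0\text{-cost},\ \text{length}).
\]
We call these paths \emph{$i$-routes}. As usual for shortest paths, we choose them so that initial segments of routes are routes.

\begin{lem}\label{lem:route}
For opening the vertices of an $i$-route Alice pays $O(2^i+\gamma)$, where $\gamma$ is the value of the coupons cashed by doing so. The implied constant is absolute.
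\end{lem}

\begin{proof}
She pays at most the sum over $j\leq i$ of the $j$-costs of the route. Fix $j$. For each vertex of the route with positive $j$-cost choose a neighbor in $W_j\setminus W_{j+1}$, and label the vertex with the end of that neighbor's tether from Lemma~\ref{lem:tether}.

Two vertices with the same label are joined through two tethers, which have no $j'$-cost for $j'>j$. By the choice of the route, all vertices with a given label have total $j$-cost at most $16\cdot2^j$. The same bound holds for all those vertices together whose labels are already joined to $\rho$ by a $j$-tether. Every other label either has a coupon of value $2^j$ that is cashed now, or is the anchor of a free prize of rank $j$.

Let $e$ be the number of vertices of the route outside $H_j$. By (P4) there are at most $2e+1$ labels of the last kind. Each of the $e$ vertices lies in $N[b]$ for some $b\in A$ with $w(b)\geq2^{j+p}$. Such a $b$ lies in $R(W_{i+1})$ and has no cost, so it can serve as a shortcut. Hence $N[b]$ contains at most three vertices of the route, and only the first two if $b\in R(U)$. If $b\notin R(U)$, then its coupon is cashed now. Summed over all $j$ with $2^{j+p}\leq w(b)$, such a $b$ accounts for $O(2^{-p}w(b))$.
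\end{proof}

The next lemma is the only place where traps are used.

\begin{lem}\label{lem:repair}
Suppose $G$ has no $\tau$-trap and $W_{i+1}$ is safe. By opening a number of $i$-routes that is bounded in terms of $\tau$, and at most one more vertex outside $N[W_{i+1}]$, Alice can either make $W_i$ safe or remove two prizes of height $i$ in one step.
\end{lem}

\begin{proof}
Assume that she cannot achieve the second outcome with one route and one more vertex. Opening all routes makes $W_i$ safe, since then $R(W_i)=R(W_{i+1})$. Let $F$ be a minimal union of routes whose opening makes $W_i$ safe, and let $v_1,\dots,v_n$ be the ends of its maximal routes. We have to bound $n$.

For $I\subseteq[n]$ let \emph{state $I$} arise by opening all of $F$ except the $v_k$ with $k\notin I$. Write $W^I$ for the set $W_i$ in this state, $R^I=R(W^I)$ and $Z=R^{[n]}$. By minimality,
\begin{equation}\label{eq:cube}
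|R^I|\text{ is odd if and only if }I=[n].
\end{equation}
We may pass to a subset of the $v_k$ by opening the others in all states. This preserves \eqref{eq:cube} and $Z$.

By \eqref{eq:cube} the vertex $v_k$ has a neighbor in $W^{[n]\setminus\{k\}}$. Either it has one of height $i$, which we call $a_k$, or it has not. Keeping at least half of the indices, we arrive at one of two cases.

\medskip\noindent\emph{Case 1.} No $a_k$ exists. By Observation~\ref{ob:windows}(c), each $v_k$ lies in the span of an $i$-window $q_k$, and its only effect on $W_i$ is to unseal $q_k$. Put $B_k=\emptyset$.

\medskip\noindent\emph{Case 2.} Every $a_k$ exists. They are distinct. In no state does $v_k$ remove a second prize of height $i$, as it would then do so at the end of its own route. Put $B_k=N(a_k)\cap Z$. No vertex $z$ lies in three of these sets, since Alice could open the route to one of the three $v_k$ and then open $z$.

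Suppose that $\tau+2^\tau$ of the sets $B_k$ pairwise intersect. Use $\tau$ of the corresponding $a_k$ as the vertices in (1) of the definition of a trap, the others as one-element sets $K_X$, and one common neighbor for each required incidence. This is a $\tau$-trap, a contradiction. By Ramsey's theorem we may therefore assume that the $B_k$ are disjoint.

If $k\in I$, then in state $I$ no vertex of $B_k$ has a neighbor in $U$ of height at least $i$. By Observation~\ref{ob:windows}(c) it has no neighbor in $W^I$ at all. So the vertices of $\{a_k\}\cup B_k$ lie in $R^I$ if and only if $k\in I$.

\medskip
We now treat both cases together. Call an $i$-window $q$ \emph{fragile} if it has a member in $W^\emptyset$ and is unsealed in state $[n]$. Let $X(q)$ be the set of those $k$ for which $q=q_k$ (Case~1), or for which the span of $q$ has a neighbor in $B_k$ (Case~2). Then $q$ is unsealed in state $I$ if and only if $I$ meets $X(q)$. This is clear in Case~1. In Case~2, a neighbor of the span in $B_k$ is a gate by Observation~\ref{ob:windows}(a), and it unseals $q$ when $k\in I$. Conversely, suppose $q$ is unsealed in state $I$. Then for some $k\in I$ either $v_k\in B_k$ removes a member, or a gate loses its neighbor $a_k$ and has no neighbor of height at least $i$ left. Such a gate lies in $B_k$ by Observation~\ref{ob:windows}(c). In both cases the whole span lies in $R^I$ when $I$ meets $X(q)$.

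We give each $v\in Z\setminus R^\emptyset$ a \emph{type} $X(v)$ such that
\begin{equation}\label{eq:type}
v\in R^I\text{ if and only if }I\cap X(v)\neq\emptyset .
\end{equation}
The vertices of $\{a_k\}\cup B_k$ get type $\{k\}$. By Observation~\ref{ob:windows}(c), every other vertex of $Z\cap N[W^\emptyset]$ lies in the span of a fragile window; for such a vertex put $L(v)=\{v\}$. For $v\notin N[W^\emptyset]$ let $L(v)$ be its component in $G-N[W^\emptyset]$. Say that $v$ \emph{touches} a fragile window if $N[L(v)]$ meets its span. Let $X(v)$ consist of the $k$ for which $L(v)$ has a neighbor in $B_k$, together with $X(q)$ for all $q$ that $v$ touches. The ``if'' part of \eqref{eq:type} follows from the preceding paragraphs. For the converse, take a path from $\rho$ to $v$ in $R^I$. Its last vertex in $N[W^\emptyset]$ belongs to $N[L(v)]$. It lies in some $B_k$ with $k\in I$ or in the span of a fragile window that is unsealed in state $I$.

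By \eqref{eq:type}, the number of vertices whose type is contained in $J$ is $|Z\setminus R^{[n]\setminus J}|$. By \eqref{eq:cube} it is odd exactly when $J\neq\emptyset$. Inclusion--exclusion shows that every non-empty $X\subseteq[n]$ is the type of an odd number of vertices. In particular all these types occur.

The vertices that touch a fixed fragile window $q$ have at most three types. Indeed, $L(v)$ contains no gate of $q$. So it is one of the at most two components containing a side gap of $q$, or it lies in the span. In the latter case $X(v)=X(q)$ by Observation~\ref{ob:windows}(b). In Case~1 there are at most $n$ fragile windows, so $2^n-1\leq3n$ and we are done.

In Case~2 choose a vertex $v_X$ of type $X$ for each $X$ with $|X|\geq2$. Let $K_X$ be the union of $L(v_X)$ and the spans of at most $n$ windows touched by $v_X$, chosen so that $K_X$ has a neighbor in $B_k$ exactly for $k\in X$. If $v_X$ lies in the span of a fragile window, we include this span. The set $K_X$ is connected and avoids all $N[a_k]$. Draw an arc from $X$ to $X'\neq X$ if $v_{X'}$ touches a window used for $K_X$. All out-degrees are at most $3n$, so there are $(2^n-n-1)/(6n+1)$ sets $X$ with no arcs among them. By Observation~\ref{ob:windows}(b) their sets $K_X$ are pairwise anticomplete. If $n$ is large in terms of $\tau$, then by the Sauer--Shelah lemma these sets $X$ shatter $\tau$ indices. This gives a $\tau$-trap, a contradiction.
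\end{proof}

\section{All Scales At Once -- A Constant-Share Strategy}\label{sec:strategy}

\noindent Suppose $W_j$ is safe for all $j>i$. To \emph{repair from $i$}, Alice goes through $j=i,i-1,\dots,0$ and applies Lemma~\ref{lem:repair} at each $j$ until $W_j$ is safe. Afterwards all $W_j$ are safe, including $W_0=U$. Let $r^*$ be the largest rank in the plan. Her strategy in the paying game is the following:
\begin{enumerate}
\item She starts by repairing from $r^*$. This is possible since $W_{r^*+1}$ is empty.
\item After each repair she passes.
\item If Bob's move has level $i$, she repairs from $i$.
\end{enumerate}

\begin{lem}\label{lem:account}
For every $\tau$ there is $c_0>0$, independent of $p$, such that for every plan in a graph with no $\tau$-trap Alice can eat $c_0w(P)-E-2^{r^*}$.
\end{lem}

\begin{proof}
Let $L$ be her total payment in some play and put $S=w(P)-L$. In each of her steps she pays for at most one prize. The other prizes are \emph{unpaid}, and their total weight is $S$.

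Give the value $2^i$ to every move of Bob of level $i$, and to every application of Lemma~\ref{lem:repair} that ends by removing two prizes of height $i$. Consider first those events that remove an unpaid prize of height $i$. Their values sum to at most $S+E$. In each remaining event Bob removes the last member of a sealed $i$-window that lies in no sealed $(i+1)$-window. These windows are pairwise disjoint, because an unsealed window stays unsealed. Each weighs at least $\delta2^i$, and all its members are unpaid. So these values sum to at most $S/\delta$.

A repair from $i$ applies Lemma~\ref{lem:repair} at most once at each $j\leq i$, not counting the applications that remove two prizes of height $j$. By Lemma~\ref{lem:route} an application at $j$ costs at most a constant, depending on $\tau$, times the sum of $2^j$ and the coupons cashed. The powers $2^j$ form a geometric series, and each coupon is cashed once. Hence
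\[
L\leq C\,(S+E+2^{r^*}),
\]
where $C$ depends only on $\tau$. As $w(P)=S+L$, we get $S\geq w(P)/(C+1)-E-2^{r^*}$. Lemma~\ref{lem:pay} yields the claim with $c_0=1/(2C+2)$.
\end{proof}

Together with Proposition~\ref{prop:trap}, the following statement proves Theorem~\ref{thm:main}.

\begin{thm}
For every $\tau$ there is $c>0$ such that Alice can eat $c\,w(G)$ of every weighted odd connected graph $G$ with no $\tau$-trap.
\end{thm}

\begin{proof}
Put $\varepsilon=c_0/4$ and take $p$ from Theorem~\ref{thm:plan}. By Lemma~\ref{lem:peaks} we may assume that the peaks carry half of the weight. Round their positive weights down to powers of $2$, and let $A$ be the heaviest class with respect to the exponent modulo $p$. Then $w(A)\geq w(G)/4p$. After rescaling, Theorem~\ref{thm:plan} gives a plan in which $w(P)$ is a constant fraction of $w(G)$ and $E\leq\varepsilon w(P)$.

\medskip\noindent\emph{Case 1.} $2^{r^*}\leq\varepsilon w(P)$. Lemma~\ref{lem:account} gives Alice $\frac12c_0w(P)$.

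\medskip\noindent\emph{Case 2.} $2^{r^*}>\varepsilon w(P)$. If some vertex of $A$ weighs at least $2^{r^*}$, she eats it first. Otherwise $H_{r^*-1}=G$, and a piece of rank $r^*$ is an even wall in $G$. Lemma~\ref{lem:wall} gives her $\frac17\delta\varepsilon w(P)$.
\end{proof}

It is usually easy to see whether a class has large traps.

\begin{cor}\label{cor:classes}
The following classes are edible: graphs with no subdivision of $K_t$, graphs with no asteroidal triple (in particular interval graphs), unit disk graphs, and graphs of bounded mim-width (in particular of bounded clique-width). Split graphs and line graphs are not edible. The class of graphs with no induced copy of $H$ is edible if and only if $H$ is an induced subgraph of the four-vertex path $P_4$ together with some isolated vertices.
\end{cor}

\begin{proof}
Consider an $n$-trap with $n$ large. For $k\neq l$ fix a path from $a_k$ to $a_l$ that consists of a vertex $b_{kl}\in B_k$, a part of $K_{\{k,l\}}$, and a vertex $b_{lk}\in B_l$.

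Color the triples $k<l<m$ according to whether $b_{kl}=b_{km}$ and whether $b_{mk}=b_{ml}$. The paths between the two halves of a large monochromatic set contain a subdivision of a large complete bipartite graph, hence of $K_t$. The vertices $a_1,a_2,a_3$ form an asteroidal triple. There are $2^{n-1}$ pairwise non-adjacent vertices at distance $2$ from $a_1$, which is impossible for unit disks.

Every branch decomposition has a cut with at least $n/3$ of the $a_k$ on either side. Match $n/3$ of them across the cut and take a crossing edge from the path of each pair. Classify these edges by whether each of their two ends is an $a_k$, lies in a $B_k$, or lies in a $K_X$. There are five classes, and each is an induced matching in the bipartite graph of the cut. So the mim-width is at least $n/15$. Bounded clique-width implies bounded mim-width \cite{Vat}.

Now take the basic trap. Turning $B_1\cup\dots\cup B_n$ into a clique gives a trap in a split graph. Subdividing the edges at the $K_X$ gives traps of arbitrarily large girth, and the line graphs of these contain $n$-traps as well. If excluding $H$ gives an edible class, then $H$ is therefore a forest, has no induced claw, and has no two anticomplete edges. So it has the stated form. Conversely, a shortest path from $a_1$ to $a_2$ through $B_1\cup K_{\{1,2\}}\cup B_2$ has at least four vertices and is anticomplete to $\{a_3,\dots,a_n\}$.
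\end{proof}

\noindent\textbf{Final remarks.} Proposition~\ref{prop:trap} uses only the weights $0$ and $1$. So in a hereditary class a constant share for these weights implies a constant share for all weights.

Our constants are very small, partly because of the use of Ramsey's theorem. The basic trap shows that the share in graphs with no $\tau$-trap is $O(1/\tau)$. We do not know whether a polynomial lower bound holds.

One can also require the uneaten part to stay connected, see \cite{CKMSV2,GMW}. Our arguments do not apply to that game. Is there a similar description of the hereditary classes that are good for Alice there?

\end{document}
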